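\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Ca}{\operatorname{Ca}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\avg}{\frac{1}{V}\int_M}

\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}

\begin{document}
\title{On Chen's stability theorem for the K\"ahler Ricci flow\\
---a short proof by the Bochner tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction and main results}

The energy functional $E_1$ was introduced by Chen and Tian \cite{CT1,CT2} in their study of the K\"ahler Ricci flow with positive bisectional curvature. In \cite{Chen}, X.~X.~Chen showed that, under a condition on Chern numbers, the flow converges whenever it starts near the infimum of $E_1$. The purpose of this note is to give a short and elementary proof of his theorem. The idea is that the Chern number condition allows one to measure the distance from a K\"ahler Einstein metric by the Bochner tensor alone, and this is the part of the curvature which the flow visibly damps.

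Throughout, $M$ is a compact connected K\"ahler manifold of complex dimension $n\geq 2$ with $c_1(M)>0$, and all K\"ahler forms lie in $2\pi c_1(M)$. The condition on Chern numbers is\footnote{In \cite{Chen} the second exponent is misprinted as $n-1$; compare \cite{CLW}. The condition makes sense only for $n\geq2$.}
\begin{equation}\label{eq:chern}
c_1(M)^2\cdot[\omega]^{n-2}-\frac{2(n+1)}{n}\,c_2(M)\cdot[\omega]^{n-2}=0.
\end{equation}

\begin{theo}[Chen \cite{Chen}]\label{th:main}
Given $\delta,\Lambda>0$, there is $\epsilon=\epsilon(n,\delta,\Lambda)>0$ with the following property. Suppose that $M$ satisfies \eqref{eq:chern}, and let $\cA(\delta,\Lambda,\epsilon)$ be the set of K\"ahler metrics $g$ in $2\pi c_1(M)$ with
\[
\Ric(g)>(-1+\delta)g,\qquad |\Rm(g)|<\Lambda,\qquad
E_1(g)\leq\inf_{\Ric(g')\geq-g'}E_1(g')+\epsilon.
\]
Then the K\"ahler Ricci flow starting at any $g\in\cA(\delta,\Lambda,\epsilon)$ converges exponentially fast in $C^\infty$ to a K\"ahler Einstein metric. In particular, if $\cA(\delta,\Lambda,\epsilon)$ is not empty, then $2\pi c_1(M)$ contains a K\"ahler Einstein metric.
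\end{theo}

The functional $E_1$ is needed only to find one time at which the Calabi energy
\[
\Ca(g)=\avg (R-n)^2\,\omega^n,\qquad V=\int_M\omega^n,
\]
is small. The rest of the argument proves the following statement.

\begin{theo}\label{th:calabi}
Given $\Lambda>0$, there is $\epsilon_1(n,\Lambda)>0$ with the following property. If $M$ satisfies \eqref{eq:chern}, $|\Rm(g)|\leq\Lambda$ and $\Ca(g)\leq\epsilon_1(n,\Lambda)$, then the K\"ahler Ricci flow starting at $g$ converges exponentially fast in $C^\infty$ to a K\"ahler Einstein metric of constant holomorphic sectional curvature.
\end{theo}

\begin{rem}
The convergence takes place on $M$ with its given complex structure, and no diffeomorphisms are applied. The constants do not depend on $M$ or on $V$. A remark in \cite{Chen} proposes the size $c(n)\delta\Lambda^{-2n}$ for $\epsilon$. In Section \ref{sec:size}, which is not needed for either theorem, we show that $\epsilon=c(n)\delta\Lambda^{-n-2}$ suffices.
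\end{rem}

The proof in \cite{Chen} bounds the diameter by the Cheeger--Colding segment inequality, following Sprouse \cite{Sp}. It then bounds the Sobolev and Poincar\'e constants and applies parabolic Moser iteration on successive time intervals. When the bisectional curvature has become positive, it invokes the convergence theorem of Chen and Tian. Chen, Li and Wang \cite{CLW} replaced \eqref{eq:chern} by a pre-stability condition on the complex structure. Chen and Li \cite{CL2} proved the analogue of Theorem \ref{th:calabi} for pre-stable manifolds with vanishing Futaki invariant. These two papers keep the Moser iteration, and obtain exponential decay from a spectral gap transverse to the holomorphic vector fields. A different route is to identify $M$ with $\mathbb{CP}^n$ through the canonical extension of its tangent bundle \cite{Tian,GKP} (see \cite{Be,HI} for recent work on the Miyaoka--Yau inequality), and then to use the convergence of the flow on K\"ahler Einstein manifolds \cite{TZ,GPS}. That convergence theorem allows arbitrary initial metrics, but it rests on Perelman's estimates.

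Our proof uses none of these results. It consists of two observations.
\begin{enumerate}
\item Under \eqref{eq:chern}, the Calabi energy is a fixed multiple of the squared $L^2$ norm of the Bochner tensor $B$. Up to terms quadratic in the deviation from constant holomorphic sectional curvature, $B$ satisfies $\p_tB=\Delta B-B$. This gives exponential decay with no eigenvalue estimate (Lemma \ref{lem:decay}).
\item By Myers' argument, the set where the curvature is not pinched is either empty or comes within a fixed distance of every point. In the second case it forces a definite amount of energy. This gives pointwise pinching with no Sobolev inequality and no prior bound on the diameter (Lemma \ref{lem:point}).
\end{enumerate}
Beyond the standard formulas recalled in Section \ref{sec:basic}, we need only the long time existence of the flow, the maximum principle, Shi's estimates, and the comparison theorems of Myers and Bishop--Gromov.

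Several ingredients are borrowed. The use of $E_1$ to find a time of small Calabi energy, and the use of \eqref{eq:chern} to control the full curvature in $L^2$, come from \cite{Chen}. Lemma \ref{lem:chern} is a form of the classical identity of B.-Y.~Chen and Ogiue \cite{CO}. Following separate components of the curvature along the flow goes back to Hamilton \cite{H82} and Huisken \cite{Hu}; for the K\"ahler case see \cite{CL1}. We have not found in the literature the use of the Bochner tensor made in Lemma \ref{lem:decay}. The other theorems of \cite{Chen}, which do not assume \eqref{eq:chern}, are not discussed here.

\section{Basic K\"ahler geometry}\label{sec:basic}

\subsection{Notation and the Bochner tensor}

We write $\omega=\sqrt{-1}\,g_{i\bar j}\,dz^i\wedge d\bar z^j$ and $R=g^{i\bar j}R_{i\bar j}$, so that $R$ has average $n$. Components are taken in unitary frames, repeated indices are summed, and $|\Rm|^2=\sum|R_{i\bar jk\bar l}|^2$. Distances, volumes, norms of gradients and $\nabla$ refer to the Riemannian metric $2\operatorname{Re}(g_{i\bar j}\,dz^i\otimes d\bar z^j)$. On tensors, $\Delta=\frac12(\nabla_p\nabla_{\bar p}+\nabla_{\bar p}\nabla_p)$ is half of the Riemannian Laplacian.

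For a tensor $S$ with the symmetries of a K\"ahler curvature tensor, put $(\tr S)_{i\bar j}=S_{i\bar jk\bar k}$. For a Hermitian tensor $h$, put
\[
(h\circ g)_{i\bar jk\bar l}=h_{i\bar j}g_{k\bar l}+h_{k\bar l}g_{i\bar j}+h_{i\bar l}g_{k\bar j}+h_{k\bar j}g_{i\bar l}.
\]
Then
\begin{equation}\label{eq:circ}
\tr(h\circ g)=(n+2)h+(\tr h)g,\qquad \langle h\circ g,S\rangle=4\langle h,\tr S\rangle.
\end{equation}
The curvature tensor of constant holomorphic sectional curvature with $\Ric=g$ is $G=\frac{1}{2(n+1)}\,g\circ g$. It is parallel, and $|G|^2=\frac{2n}{n+1}$. Set
\[
Q=\Rm-G,\qquad P=\tr Q=\Ric-g,\qquad q=\max_M|Q|.
\]
The Cauchy--Schwarz inequality gives $|P|\leq\sqrt n\,|Q|$ and $|R-n|\leq n|Q|$. We fix the constant
\[
\eta=\frac{1}{6(n+6)},
\]
and note that
\begin{equation}\label{eq:eta}
\Ric\geq\tfrac12g\quad\text{and}\quad|\Rm|\leq2\qquad\text{wherever }|Q|\leq\eta.
\end{equation}

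The \emph{Bochner tensor} is
\[
B=Q-h\circ g,\qquad\text{where}\quad h=\frac{1}{n+2}\Big(P-\frac{R-n}{2(n+1)}\,g\Big).
\]
By \eqref{eq:circ}, $\tr B=0$. Hence $B$ is orthogonal to every tensor of the form $h'\circ g$, and
\begin{equation}\label{eq:pyth}
|Q|^2=|B|^2+4\langle h,P\rangle=|B|^2+\frac{4}{n+2}\Big(|P|^2-\frac{(R-n)^2}{2(n+1)}\Big).
\end{equation}
Since $\langle G,Q\rangle=\frac{2}{n+1}(R-n)$ and $\langle g,P\rangle=R-n$ have average zero,
\begin{equation}\label{eq:mean}
\begin{split}
\avg|\Rm|^2\omega^n&=\frac{2n}{n+1}+\avg|Q|^2\omega^n,\\
\avg|\Ric|^2\omega^n&=n+\avg|P|^2\omega^n.
\end{split}
\end{equation}

We also use two standard formulas \cite[Chapter IV]{Ko}. For a real $(1,1)$-form $\alpha$,
\begin{equation}\label{eq:wedge}
n(n-1)\,\alpha^2\wedge\omega^{n-2}=\big((\tr\alpha)^2-|\alpha|^2\big)\,\omega^n.
\end{equation}
By Chern--Weil theory,
\begin{equation}\label{eq:cw}
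4\pi^2n(n-1)\,(c_1^2-2c_2)\cdot[\omega]^{n-2}=\int_M\big(|\Ric|^2-|\Rm|^2\big)\,\omega^n.
\end{equation}

\subsection{The K\"ahler Ricci flow}

The flow
\[
\p_tg_{i\bar j}=g_{i\bar j}-R_{i\bar j}=-P_{i\bar j}
\]
preserves the class $2\pi c_1(M)$ and exists for all $t\geq0$ \cite{Cao}. The volume form satisfies $\p_t\omega^n=(n-R)\omega^n$. Let $D_t$ denote the time derivative of the components of a tensor in frames evolving by $\p_te=\frac12P(e)$; such frames remain unitary. The curvature evolves by \cite{H86,Mok}
\begin{equation}\label{eq:rm}
D_t\Rm=\Delta\Rm-\Rm+N(\Rm),
\end{equation}
where
\[
N(S)_{i\bar jk\bar l}=S_{i\bar jp\bar r}S_{r\bar pk\bar l}+S_{i\bar lp\bar r}S_{r\bar pk\bar j}-S_{i\bar pk\bar r}S_{p\bar jr\bar l}.
\]
Each term of $N(S)$ is a product of two matrices of norm $|S|$, so $|N(S)|\leq3|S|^2$. Thus $(\p_t-\Delta)|\Rm|^2\leq6|\Rm|^3$. By the maximum principle,
\begin{equation}\label{eq:double}
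|\Rm|\leq\Lambda\text{ at }t=0\quad\Longrightarrow\quad|\Rm|\leq2\Lambda\text{ on }[0,\tau],\qquad\tau=\frac1{6\Lambda}.
\end{equation}
With the same $\tau$, Shi's estimates \cite{Shi} state that, for all $k\geq 1$ and $t\geq\tau$,
\begin{equation}\label{eq:shi}
|\Rm|\leq2\Lambda\text{ on }[t-\tau,t]\quad\Longrightarrow\quad|\nabla^k\Rm|\leq C(n,k,\Lambda)\text{ at time }t.
\end{equation}

\subsection{The energy functional $E_1$}

Up to an additive constant, which plays no role in Theorem \ref{th:main}, the functional $E_1$ of \cite{CT1} is determined by its variation. Along any path of K\"ahler forms with $\p_t\omega=\ddb u$,
\[
\frac{dE_1}{dt}=\frac2V\int_M\Delta u\,\Ric\wedge\,\omega^{n-1}-\frac{n-1}{V}\int_Mu\,(\Ric^2-\omega^2)\wedge\omega^{n-2}.
\]
Along the flow we have $\ddb u=\omega-\Ric$ and $\Delta u=n-R$. Integrating the second term by parts, we get
\[
\frac{dE_1}{dt}=-\frac2n\Ca-\frac{n-1}{V}\int_M\sqrt{-1}\,\p u\wedge\bar\p u\wedge(\Ric+\,\omega)\wedge\omega^{n-2}.
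\]
This gives the inequality of Chen and Tian:
\begin{equation}\label{eq:E1}
\frac{dE_1}{dt}\leq-\frac2n\Ca\qquad\text{whenever }\Ric\geq-g.
\end{equation}

\section{Proof of Theorem \ref{th:main}}

From now on, $M$ satisfies \eqref{eq:chern}.

\subsection{The $L^2$ norm of the Bochner tensor}

\begin{lem}\label{lem:chern}
For every K\"ahler metric in $2\pi c_1(M)$,
\[
\avg|Q|^2\omega^n=\Ca,\qquad\avg|B|^2\omega^n=\beta\Ca,
\]
where $\beta=\frac{n(n-1)}{(n+1)(n+2)}\geq\frac16$.
\end{lem}

\begin{proof}
The form $\Ric-\omega$ is exact. Integrating \eqref{eq:wedge} for this form gives $\avg|P|^2\omega^n=\Ca$. Condition \eqref{eq:chern} is equivalent to
\[
(n+1)(c_1^2-2c_2)\cdot[\omega]^{n-2}=c_1^2\cdot[\omega]^{n-2}=\frac{V}{4\pi^2}.
\]
So by \eqref{eq:cw}, the average of $|\Ric|^2-|\Rm|^2$ is $\frac{n(n-1)}{n+1}=n-\frac{2n}{n+1}$. By \eqref{eq:mean}, $|Q|^2$ and $|P|^2$ therefore have the same average. Finally, \eqref{eq:pyth} gives
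\[
\avg|B|^2\omega^n=\Big(1-\frac{2(2n+1)}{(n+1)(n+2)}\Big)\Ca=\beta\Ca.\qedhere
\]
\end{proof}

\subsection{The decay of the Calabi energy}

\begin{lem}\label{lem:decay}
Along the K\"ahler Ricci flow,
\[
\frac{d}{dt}\Ca\leq\Big(-2+\frac q\eta\Big)\Ca.
\]
\end{lem}

\begin{proof}
We expand $N(G+Q)$, using $(n+1)G_{i\bar jk\bar l}=g_{i\bar j}g_{k\bar l}+g_{i\bar l}g_{k\bar j}$. After multiplication by $n+1$, the parts of the three terms of $N$ which are linear in $Q$ are, in order,
\[
g_{i\bar j}P_{k\bar l}+P_{i\bar j}g_{k\bar l}+2Q_{i\bar jk\bar l},\qquad
g_{i\bar l}P_{k\bar j}+P_{i\bar l}g_{k\bar j}+2Q_{i\bar jk\bar l},\qquad
-4Q_{i\bar jk\bar l}.
\]
Their sum is $P\circ g$. The same computation with $G$ in place of $Q$ gives $2N(G)=\frac1{n+1}g\circ g=2G$. Since $D_tG=\Delta G=0$, equation \eqref{eq:rm} becomes
\begin{equation}\label{eq:Q}
D_tQ=\Delta Q-Q+\frac{1}{n+1}\,P\circ g+N(Q).
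\end{equation}
Now pair this equation with $B$. Recall that $Q=B+h\circ g$. The tensors $h\circ g$, $(D_th)\circ g$, $(\Delta h)\circ g$ and $P\circ g$ are all orthogonal to $B$, so
\[
\tfrac12\,\p_t|B|^2=\langle\Delta B,B\rangle-|B|^2+\langle N(Q),B\rangle.
\]
We integrate, using $\int_M\langle\Delta B,B\rangle\,\omega^n\leq0$, $|B|\leq|Q|$, $|N(Q)|\leq3|Q|^2$ and $|R-n|\leq n|Q|$. The result is
\[
\frac{d}{dt}\int_M|B|^2\omega^n\leq-2\int_M|B|^2\omega^n+(n+6)\,q\int_M|Q|^2\omega^n.
\]
Divide by $\beta V$ and apply Lemma \ref{lem:chern}, noting that $(n+6)/\beta\leq1/\eta$.
\end{proof}

\subsection{The pointwise norm of the curvature}

The next lemma concerns a single metric.

\begin{lem}\label{lem:point}
If $|\Rm|\leq K$ and $|\nabla\Rm|\leq K$, where $K\geq1$, then
\[
\min(q,\eta)^{2n+2}\leq C_1(n,K)\Ca.
\]
\end{lem}

\begin{proof}
Put $s=\min(q,\eta)$, which we may assume to be positive. The set $Z=\{|Q|\geq s\}$ is compact and not empty. Given $x\notin Z$, take a shortest geodesic from $x$ to $Z$. Along it we have $|Q|\leq s\leq\eta$, and hence $\Ric\geq\frac12g$ by \eqref{eq:eta}. Myers' second variation argument bounds its length by $D=2\pi\sqrt n$. Thus every point of $M$ lies within distance $D$ of $Z$.

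For $0<r\leq1$, let $Z_r$ be the open $r$-neighborhood of $Z$. Choose a maximal set of points $z_i\in Z$ whose mutual distances are at least $2r$. The balls $B_r(z_i)$ are disjoint and lie in $Z_r$, while the balls $B_{D+2}(z_i)$ cover $M$. By the Bishop--Gromov theorem,
\begin{equation}\label{eq:cover}
\begin{split}
\vol(M)&\leq\sum_i\vol B_{D+2}(z_i)\\
&\leq Cr^{-2n}\sum_i\vol B_r(z_i)\leq Cr^{-2n}\vol(Z_r),
\end{split}
\end{equation}
where $C$ depends only on $n$, $D$ and a lower bound for the Ricci curvature.

Take $r=s/(2K)$. Since $\nabla Q=\nabla\Rm$, we have $|Q|\geq s/2$ on $Z_r$. By Lemma \ref{lem:chern} and \eqref{eq:cover},
\[
\Ca=\avg|Q|^2\omega^n\geq\frac{s^2}{4}\cdot\frac{\vol(Z_r)}{\vol(M)}\geq\frac{s^{2n+2}}{4C(2K)^{2n}}.\qedhere
\]
\end{proof}

\subsection{The proof of Theorems \ref{th:main} and \ref{th:calabi}}

\begin{proof}[Proof of Theorem \ref{th:calabi}]
We may assume $\Lambda\geq1$. By \eqref{eq:double}, on $[0,\tau]$ we have $|\Rm|\leq2\Lambda$, and so $q\leq4\Lambda$. Lemma \ref{lem:decay} then gives
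\begin{equation}\label{eq:short}
\Ca(t)\leq e^{1/\eta}\Ca(0),\qquad0\leq t\leq\tau.
\end{equation}
By \eqref{eq:shi} there is $K=K(n,\Lambda)$ such that Lemma \ref{lem:point} applies at any time $t\geq\tau$ for which $|\Rm|\leq2\Lambda$ on $[0,t]$. Choose $\epsilon_1>0$ with
\[
C_1(n,K)\,e^{1/\eta}\,\epsilon_1<\eta^{2n+2}.
\]
Then $q(\tau)<\eta$ by Lemma \ref{lem:point}.

Suppose that $q$ reaches $\eta$ at a first time $t^*>\tau$. On $[\tau,t^*]$ we have $|\Rm|\leq2$ by \eqref{eq:eta}, and $\Ca$ is non-increasing by Lemma \ref{lem:decay}. So Lemma \ref{lem:point} applies at $t^*$ and gives
\[
\eta^{2n+2}\leq C_1\Ca(t^*)\leq C_1\Ca(\tau)<\eta^{2n+2},
\]
a contradiction. Hence $q<\eta$ for all $t\geq\tau$, and the two lemmas give
\begin{equation}\label{eq:exp}
q(t)^{2n+2}\leq C_1\Ca(t)\leq C_1e^{-(t-\tau)}\Ca(\tau),\qquad t\geq\tau.
\end{equation}

The passage from \eqref{eq:exp} to smooth convergence is standard \cite{H82}; here are the details. By \eqref{eq:shi}, each $m_k(t)=\max_M|\nabla^kQ|$ is bounded for $t\geq\tau$. Apply the inequality $\sup|f'|^2\leq4\sup|f|\sup|f''|$, for functions on $\mathbb R$, to the components of $\nabla^{k-1}Q$ in a parallel frame along each geodesic. This gives $m_k^2\leq C(n,k)\,m_{k-1}m_{k+1}$, and by iteration $m_k^2\leq C(n,k)\,m_0m_{2k}$. Therefore
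\[
|\nabla^kP|\leq C_ke^{-t/(4n+4)}\qquad\text{for all }k\geq0,\ t\geq\tau.
\]
As $\p_tg=-P$, the metrics $g(t)$ are uniformly equivalent. Let $\hat\nabla$ be the connection of $g(\tau)$ and let $A=\nabla-\hat\nabla$, so that $\p_tA^k_{ij}=-g^{k\bar l}\nabla_iP_{j\bar l}$. Each term of $\hat\nabla^k\p_tg$ or $\hat\nabla^k\p_tA$ is a contraction of some $\nabla^jP$ with tensors $\hat\nabla^iA$, $i<k$. By induction on $k$, these two tensors are $O(e^{-t/(4n+4)})$ and $\hat\nabla^kA$ is bounded. So $g(t)$ converges exponentially fast in every $C^k$ norm to a K\"ahler metric $g_\infty$ in $2\pi c_1(M)$. By \eqref{eq:exp} its curvature tensor is $G$, and in particular $\Ric(g_\infty)=g_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Run the flow from $g\in\cA(\delta,\Lambda,\epsilon)$. Note that $\Lambda\geq1$ by \eqref{eq:mean}, and that $\delta<2$ because $R$ has average $n$. On $[0,\tau]$, the trace of \eqref{eq:rm} and the bound \eqref{eq:double} give
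\[
|(D_t-\Delta)\Ric|\leq\sqrt n\,(12\Lambda^2+2\Lambda)\leq14\sqrt n\,\Lambda^2.
\]
By the maximum principle for tensors, $\Ric\geq(-1+\delta-14\sqrt n\,\Lambda^2t)\,g$ on this interval. Hence $\Ric\geq-g$ on $[0,T]$, where
\[
T=\frac{\delta}{14\sqrt n\,\Lambda^2}\leq\tau.
\]
In particular $g(T)$ is one of the metrics over which the infimum of $E_1$ is taken. By \eqref{eq:E1},
\[
\frac2n\int_0^T\Ca(t)\,dt\leq E_1(g(0))-E_1(g(T))\leq\epsilon.
\]
So at some time $t_1\in[0,T]$,
\begin{equation}\label{eq:t1}
\Ca\leq\frac{n\epsilon}{2T},\qquad|\Rm|\leq2\Lambda,\qquad\Ric\geq-g.
\end{equation}
Take $\epsilon=\frac{2T}{n}\,\epsilon_1(n,2\Lambda)$ and apply Theorem \ref{th:calabi} to $g(t_1)$.
\end{proof}

\section{The size of the constant $\epsilon$}\label{sec:size}

To obtain an explicit constant, we repeat the argument of Lemma \ref{lem:point} with a Harnack inequality in place of the gradient bound. We use the following Li--Yau estimate of Bailesteanu, Cao and Pulemotov \cite[Theorem 2.7, with $\alpha=2$ and $\rho\to\infty$]{BCP}. Let $\p_sg=-2\Ric$, $s\in[0,S]$, be a Ricci flow on a closed oriented $m$-manifold with $|\Ric|\leq k$. Then every positive solution $w$ of the Riemannian heat equation along this flow satisfies
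\begin{equation}\label{eq:ly}
|\nabla\log w|^2-2\,\p_s\log w\leq C(m)\,(s^{-1}+k).
\end{equation}

\begin{prop}
There is $c_0(n)>0$ such that the conclusion of Theorem \ref{th:calabi} holds whenever
\[
\Ric(g)\geq-g,\qquad|\Rm(g)|\leq\Lambda,\qquad\Ca(g)\leq c_0\Lambda^{-n}.
\]
Consequently, Theorem \ref{th:main} holds with $\epsilon=c(n)\,\delta\Lambda^{-n-2}$.
\end{prop}

\begin{proof}
Here $C$ denotes constants depending only on $n$. Again $\Lambda\geq1$ by \eqref{eq:mean}, and we may assume $\Ca(0)>0$. On $[0,\tau]$ we have $|P|\leq C\Lambda$, so $C^{-1}g(0)\leq g(t)\leq Cg(0)$.

Let $w$ solve $\p_tw=\Delta w$ with $w(0)=|Q|^2+\Ca(0)$. By \eqref{eq:Q} we have $(\p_t-\Delta)|Q|^2\leq C\Lambda|Q|^2$. Also $\frac d{dt}\int_Mw\,\omega^n\leq C\Lambda\int_Mw\,\omega^n$. Since $\Lambda\tau=\frac16$, it follows that
\begin{equation}\label{eq:w}
|Q|^2\leq Cw\ \text{ on }[0,\tau],\qquad\avg w(\cdot,\tau)\,\omega(0)^n\leq C\Ca(0).
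\end{equation}
The metrics $e^{-t}g(t)$ form a Ricci flow in the time $s=(1-e^{-t})/2$, and $w$ solves its heat equation. So \eqref{eq:ly} gives $\p_t\log w\geq\frac14|\nabla\log w|^2-C\Lambda$ on $[\tau/2,\tau]$. Integrating this along a shortest $g(0)$-geodesic traversed at constant speed, we find
\begin{equation}\label{eq:harnack}
w(x,\tau/2)\leq Cw(y,\tau)\qquad\text{if }d_{g(0)}(x,y)\leq\sqrt\tau.
\end{equation}

Suppose that $Z=\{x:|Q|(x,\tau/2)\geq\eta\}$ is not empty. By Myers' argument for $g(\tau/2)$, every point lies within $g(0)$-distance $C$ of $Z$. By \eqref{eq:w} and \eqref{eq:harnack}, $w(\cdot,\tau)\geq\eta^2/C$ on the $\sqrt\tau$-neighborhood of $Z$ for $g(0)$. Apply \eqref{eq:cover} to $g(0)$, whose Ricci curvature is at least $-1$, with $r=\sqrt\tau$. Together with \eqref{eq:w}, this gives
\[
\eta^2\tau^n\leq C\Ca(0)\leq Cc_0\Lambda^{-n},
\]
which is false for small $c_0$.

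Thus $|\Rm|\leq2$ at time $\tau/2$, by \eqref{eq:eta}. Moreover $\Ca(\tau/2)\leq e^{1/\eta}c_0$ by \eqref{eq:short}. If $e^{1/\eta}c_0\leq\epsilon_1(n,2)$, Theorem \ref{th:calabi} applies to $g(\tau/2)$. The last assertion now follows from \eqref{eq:t1} and the value of $T$.
\end{proof}

\section{Future problems}

The argument suggests two questions.
\begin{enumerate}
\item On $\mathbb{CP}^n$ the flow is known to converge from every initial metric in $2\pi c_1$. Can the Bochner tensor be used to prove this without Perelman's estimates?
\item Lemma \ref{lem:decay} avoids the neutral directions coming from holomorphic vector fields. Is there a curvature quantity which does the same near the other Hermitian symmetric spaces of compact type?
\end{enumerate}

\end{document}
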